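# A short proof of the Reiher–Rödl–Sales theorem on colouring versus density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiher, Rödl and Sales proved that for $k\ge3$ and $\mu<(k-1)/k$ there is a set of integers that contains a monochromatic $k$-term progression in every finite colouring, although each of its finite subsets has a progression-free subset of relative size at least $\mu$. We give a short proof of this theorem and of its multidimensional and Hales–Jewett versions. One induction, which splits a vertex of a linear hypergraph in two, replaces both the sparse Hales–Jewett theorem and the partite construction of the original proof. The only result we quote is Ramsey's theorem.

## 1. Introduction

Write $[k]=\{1,\dots,k\}$. Throughout, $k\ge 3$ and $0<\mu<\frac{k-1}{k}$ are fixed. Answering a question of Erdős, Nešetřil and Rödl [2], Reiher, Rödl and Sales proved the following.

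**Theorem 1** ([6, Theorem 1.4]). *There is a set $X\subseteq\mathbb N$ such that*

1. *every finite colouring of $X$ has a monochromatic $k$-term arithmetic progression;*
2. *every finite $Y\subseteq X$ has a subset of size at least $\mu|Y|$ with no $k$-term arithmetic progression.*

Taking $Y$ to be a single progression shows that this fails for $\mu>\frac{k-1}{k}$.

They also proved two stronger statements. Let $F=\{f_1,\dots,f_k\}\subseteq\mathbb Z^d$. A *homothetic copy* of $F$ is a set $v+\lambda F$ with $v\in\mathbb Z^d$ and $\lambda$ a positive integer. A *similar copy* is a set $\{p_1,\dots,p_k\}$ such that, for some real $\lambda>0$, we have $\|p_i-p_j\|=\lambda\|f_i-f_j\|$ for all $i,j$.

**Theorem 2** ([6, Theorem 1.5]). *For every $k$-element set $F\subseteq \mathbb Z^d$ there is a set $X\subseteq\mathbb N^d$ such that*

1. *every finite colouring of $X$ has a monochromatic homothetic copy of $F$;*
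2. *every finite $Y\subseteq X$ has a subset of size at least $\mu|Y|$ with no similar copy of $F$.*

Let $x_1,\dots,x_k$ be distinct points of $[k]^n$. They form a (combinatorial) *line*, in this order, if for every coordinate $\nu$ the sequence $(x_1(\nu),\dots,x_k(\nu))$ is constant or equals $(1,\dots,k)$. They form a *quasiline* if every such sequence is constant or is a permutation of $(1,\dots,k)$.

**Theorem 3** ([6, Theorem 1.7]). *For every $r\ge1$ there are $n$ and $X\subseteq[k]^n$ such that*

1. *every $r$-colouring of $X$ has a monochromatic line;*
2. *every $Y\subseteq X$ has a subset of size at least $\mu|Y|$ with no quasiline.*

*Moreover, every quasiline in $X$, suitably ordered, is a line.*

### Previous work

To my knowledge, the proof in [6] is the only previous proof of these theorems. It has four parts.

* **(a)** Shift hypergraphs have large chromatic number, yet have heavy independent sets for every weighting of the vertices. This is due to Nešetřil, Rödl and Sales [3], following a suggestion of Erdős and extending an idea of Erdős, Hajnal and Szemerédi [1]. For $k=3$ one also shows that they are $K_4^{(3)-}$-free.
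* **(b)** There are systems of lines of large chromatic number without "triangles" and "tripods". This sparse Hales–Jewett theorem is derived from the ordinary one by supersaturation and a greedy selection.
* **(c)** A partite construction combines (a) and (b), and a case analysis shows that it creates no unwanted quasilines.
* **(d)** An approximation argument with rapidly growing weights transfers the result to $\mathbb Z^d$.

Putterman, Sawhney and Valiant [4] recently gave a very short proof of a consequence of Theorem 3 concerning collinear triples in the plane. Their argument does not produce arithmetic progressions.

### What is new

The contribution of this paper is a simpler proof of Theorems 1–3, with the same parameters. As in [6], we label points of a cube by vertices of an auxiliary hypergraph so that quasilines project to edges. The simplification comes from two observations.

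First, a small change in (a) makes the auxiliary hypergraph *linear*, meaning that two edges share at most one vertex (Lemma 4). Second, over a linear hypergraph the words $a\cdots a\,u\cdots u\,b\cdots b$ from Shelah's proof of the Hales–Jewett theorem [7] create no unwanted quasilines. So nothing has to be sparsified, and a direct induction lifts every linear hypergraph to a cube (Theorem 5).

This removes (b), (c) and the special treatment of $k=3$. The Hales–Jewett theorem itself is not used either. We also replace (d) by a comparison of polynomial coefficients.

We use one external result.

**Ramsey's theorem** [5]. *For all $h\ge\ell\ge1$ and $r\ge1$ there is an $N$ such that, in every $r$-colouring of the $\ell$-subsets of $[N]$, some $h$-subset has all its $\ell$-subsets of the same colour.*

## 2. A linear hypergraph

A *$k$-graph* is a finite $k$-uniform hypergraph. A set of vertices is *independent* if it contains no edge. The random permutation in the next proof is the device of [3]; see also [6, §3.2].

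**Lemma 4.** *For every $r$ there is a linear $k$-graph $G$ such that*

1. *every $r$-colouring of $V(G)$ has a monochromatic edge;*
2. *there is a random independent set $I$ that contains each vertex with probability at least $\mu$.*

*Proof.* Since $\mu<\frac{k-1}k$, we can choose $\ell>2k^2$ so large that
$$S=\{p\in\mathbb N:\ k^2<p\le \ell-k^2,\ k\nmid p\}$$
has at least $\mu\ell$ elements. Choose pairwise disjoint $k$-sets $B_1,\dots,B_k\subseteq[\ell+k]$, where $B_i$ consists of $i$ of the first $k^2$ numbers and $k-i$ of the last $k^2$ numbers.

The vertices of $G$ are the $\ell$-subsets of $[N]$. Each $(\ell+k)$-set $A\subseteq[N]$ gives an edge $\{A_1,\dots,A_k\}$, where $A_i$ is obtained by listing $A$ in increasing order and deleting the elements whose positions lie in $B_i$. We have $A_i\cup A_j=A$ for $i\ne j$. Thus the $A_i$ are distinct and any two of them determine the edge, so $G$ is linear. For large $N$, property 1 follows from Ramsey's theorem.

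Take a uniformly random permutation $\sigma$ of $[N]$. The *leader* of a nonempty set $C\subseteq[N]$ is its element with the largest value of $\sigma$. Let $p(C)$ be the position of the leader in the increasing list of $C$, and put
$$I=\{C\in V(G):\ p(C)\in S\}.$$
Each vertex lies in $I$ with probability $|S|/\ell\ge\mu$.

Suppose that $I$ contains the edge $\{A_1,\dots,A_k\}$. The leader of $A$ is also the leader of $A_1$ or of $A_2$, so it has at least $k^2$ elements of $A$ on each side. It therefore belongs to every $A_i$, and $p(A_i)=p(A)-i$. One of these $k$ consecutive integers is divisible by $k$, a contradiction. ∎

## 3. Lifting a linear hypergraph to a cube

Let $G$ be a $k$-graph. Fix an ordering of each edge, so that edges can be written as $k$-tuples. Consider a set $X\subseteq[k]^n$ with a map $\psi\colon X\to V(G)$, and call $\psi(x)$ the *label* of $x$. A line $(x_1,\dots,x_k)$ in $X$ lies *over* the edge $e$ if $(\psi(x_1),\dots,\psi(x_k))=e$. A subset of $X$ is *full* if it contains a line over every edge of $G$.

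We call $(X,\psi)$ an *$r$-lift* of $G$ if the following hold.

* **(L1)** Every quasiline in $X$, suitably ordered, is a line over an edge of $G$.
* **(L2)** For every $r$-colouring of $X$ there is a full subset on which the colour of a point depends only on its label.

**Theorem 5.** *Every linear $k$-graph has an $r$-lift for every $r$.*

We first record the standard product argument of Ramsey theory in this setting.

**Lemma 6.** *Suppose that $H$ has an $r$-lift for every $r$. Then for all $m,r\ge1$ there are lifts $(X_1,\psi_1),\dots,(X_m,\psi_m)$ of $H$ with the following property. For every $r$-colouring of $X_1\times\dots\times X_m$ there are full sets $Y_j\subseteq X_j$ such that the colour of $x=(x^1,\dots,x^m)\in Y_1\times\dots\times Y_m$ depends only on the word*
$$\Psi(x)=\psi_1(x^1)\cdots\psi_m(x^m)\in V(H)^m.$$

*Proof.* We use induction on $m$. The case $m=1$ is (L2). For $m>1$, take $X_1,\dots,X_{m-1}$ that work for $r^{|V(H)|}$ colours, let $X'$ be their product, and let $X_m$ be an $r^{|X'|}$-lift.

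Given $c\colon X'\times X_m\to[r]$, colour each $y\in X_m$ by the function $c(\cdot,y)$. By (L2) there are a full set $Y_m$ and a map $c^*\colon X'\times V(H)\to[r]$ with $c(x',y)=c^*(x',\psi_m(y))$ for all $x'\in X'$ and $y\in Y_m$. Now colour each $x'\in X'$ by the function $c^*(x',\cdot)$ and apply the induction hypothesis. ∎

*Proof of Theorem 5.* We use induction on the number of pairs of intersecting edges of the linear $k$-graph $G$, treating all $r$ at once.

**Disjoint edges.** Suppose that no two edges meet. For some $q$, choose distinct words $y_e\in\{1,2\}^q$, one for each edge $e$. Let
$$X=\{(i,y_e):\ i\in[k],\ e\in E(G)\}\subseteq[k]^{1+q},$$
and label $(i,y_e)$ by the $i$th vertex of $e$. Since $k\ge3$, a quasiline in $X$ is constant in the last $q$ coordinates, which gives (L1). The set $X$ is full and all its labels are different, which gives (L2).

**Splitting a vertex.** Now suppose that a vertex $z$ lies in at least two edges. Replace $z$ by a new vertex $a$ in one of these edges and by a new vertex $b$ in all the others, keeping the orderings. The resulting $k$-graph $H$ is linear and has fewer intersecting pairs of edges. By induction it has lifts for every number of colours.

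Call the vertices of $H$ other than $a,b$ *ordinary*. Let $\pi\colon V(H)\to V(G)$ send $a$ and $b$ to $z$ and fix the ordinary vertices. It induces a bijection from the edges of $H$ to the edges of $G$ that respects their orderings.

Apply Lemma 6 to $H$ with $r$ colours and $m=r$. By concatenating coordinates, regard $X_1\times\dots\times X_r$ as a subset of a cube $[k]^n$. Consider the words
$$w_{st}(u)=\underbrace{a\cdots a}_{s}\ \underbrace{u\cdots u}_{t-s}\ \underbrace{b\cdots b}_{r-t}\qquad(0\le s<t\le r,\ \ u\in V(H)).$$
Define
$$X=\{x\in X_1\times\dots\times X_r:\ \Psi(x)=w_{st}(u)\text{ for some }s,t,u\},$$
and give such a point the label $\psi(x)=\pi(u)$. This is well defined: $\psi(x)$ is the unique ordinary letter of $\Psi(x)$ if there is one, and is $z$ otherwise. We show that $(X,\psi)$ is an $r$-lift of $G$.

**Proof of (L2).** Extend a given $r$-colouring of $X$ arbitrarily to the whole product. Lemma 6 gives full sets $Y_j$ and a map $c\colon V(H)^r\to[r]$ such that each $x\in Y_1\times\dots\times Y_r$ has colour $c(\Psi(x))$. Two of the $r+1$ words $a^tb^{r-t}$, $0\le t\le r$, have the same value of $c$. In other words, there are $s<t$ with
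$$c(w_{st}(b))=c(w_{st}(a)).$$
Fix these $s,t$, and let $Y\subseteq X$ consist of all $x\in Y_1\times\dots\times Y_r$ such that $\Psi(x)=w_{st}(u)$ for some $u$. The colour $c(w_{st}(u))$ of such a point depends only on its label $\pi(u)$.

To see that $Y$ is full, let $f=(u_1,\dots,u_k)$ be any edge of $H$. For $s<j\le t$, choose a line $(x_1^j,\dots,x_k^j)$ in $Y_j$ over $f$. For the other $j$, let $x_1^j=\dots=x_k^j$ be a point of $Y_j$ with label $a$ if $j\le s$, and with label $b$ if $j>t$. Such points exist because $Y_j$ is full and each of $a,b$ lies in an edge. The points $x_i=(x_i^1,\dots,x_i^r)$ form a line, and $\Psi(x_i)=w_{st}(u_i)$. This is a line in $Y$ over $\pi(f)$.

**Proof of (L1).** Let $x_1,\dots,x_k$ be a quasiline in $X$, and form the $k\times r$ matrix with rows $\Psi(x_1),\dots,\Psi(x_k)$. For each $j$, the blocks $x_1^j,\dots,x_k^j$ either coincide or form a quasiline in $X_j$. In the first case column $j$ is constant. In the second case we call column $j$ *active*; by (L1) for $X_j$, it lists the vertices of an edge of $H$ in some order. At least one column is active.

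*All active columns list the same edge.* The map $\pi$ sends every entry of the matrix into $\{z,\psi(x_1),\dots,\psi(x_k)\}$. Any two $k$-subsets of this set share at least $k-1\ge2$ elements. As $G$ is linear, the set contains at most one edge of $G$. Hence all active columns list the same edge $f=(u_1,\dots,u_k)$ of $H$.

*They list it in the same order.* As we move from left to right, the set of rows showing $a$ can only shrink, and the set of rows showing $b$ can only grow. All active columns have the same number of $a$'s and the same number of $b$'s, so they have these letters in the same rows. Their remaining entries agree too, since no row contains two different ordinary letters.

Renumber the $x_i$ so that every active column equals $(u_1,\dots,u_k)$. If column $j$ is active, some ordering of $x_1^j,\dots,x_k^j$ is a line over $f$. Since the $u_i$ are distinct, it must be the present ordering. Therefore $(x_1,\dots,x_k)$ is a line.

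*This line lies over $\pi(f)$.* If $u_i$ is ordinary, then $\psi(x_i)=u_i$, because $u_i$ occurs in row $i$. Suppose instead that $u_i\in\{a,b\}$. No edge contains both $a$ and $b$, so the other $k-1\ge2$ rows have pairwise different ordinary letters. Hence no constant column contains an ordinary letter. It follows that row $i$ has no ordinary letter, and $\psi(x_i)=z=\pi(u_i)$. ∎

*Proof of Theorem 3.* Take $G$ and $I$ from Lemma 4, and let $(X,\psi)$ be an $r$-lift of $G$.

Given an $r$-colouring of $X$, (L2) provides a full set on which the colouring is induced by an $r$-colouring of $V(G)$. Some edge of $G$ is monochromatic, and a line over it in this full set is then monochromatic too.

By (L1), every quasiline in $X$, suitably ordered, is a line over an edge. Thus $\psi^{-1}(I)$ never contains a quasiline. For every $Y\subseteq X$, the expected size of $Y\cap\psi^{-1}(I)$ is at least $\mu|Y|$, so some outcome gives the required subset. ∎

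## 4. From cubes to integers

**Lemma 7.** *For every $k$-element set $F=\{f_1,\dots,f_k\}\subseteq\mathbb Z^d$ and every $n$, there is an injection $\varphi\colon[k]^n\to\mathbb Z^d$ that maps lines to homothetic copies of $F$, and maps only quasilines to similar copies of $F$.*

*Proof.* Put $\varphi(x)=\sum_{\nu=1}^n T_\nu f_{x(\nu)}$. For any positive integers $T_1,\dots,T_n$, this sends lines to homothetic copies of $F$.

Regard $D_{xy}=\|\varphi(x)-\varphi(y)\|^2$ as a polynomial in $T_1,\dots,T_n$. Its coefficient of $T_\nu^2$ is $\|f_{x(\nu)}-f_{y(\nu)}\|^2$. Consider the finitely many polynomials
$$D_{xy}\qquad\text{and}\qquad \|f_1-f_2\|^2D_{xy}-\|f_i-f_j\|^2D_{x'y'},$$
where $x,y,x',y'\in[k]^n$ and $i,j\in[k]$. Choose $T\in\mathbb N^n$ at which none of the nonzero ones vanishes. This is possible because their product is a nonzero polynomial. Since $D_{xy}$ is nonzero for $x\ne y$, the map $\varphi$ is injective.

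Suppose that $\|\varphi(x_i)-\varphi(x_j)\|=\lambda\|f_i-f_j\|$ for all $i,j$, where $\lambda>0$. Then $\|f_1-f_2\|^2D_{x_ix_j}-\|f_i-f_j\|^2D_{x_1x_2}$ vanishes at $T$, so it is the zero polynomial. Its coefficient of $T_\nu^2$ gives
$$\|f_1-f_2\|^2\,\|f_{x_i(\nu)}-f_{x_j(\nu)}\|^2=\|f_i-f_j\|^2\,\|f_{x_1(\nu)}-f_{x_2(\nu)}\|^2 .$$
So for $i\ne j$ we have $x_i(\nu)=x_j(\nu)$ if and only if $x_1(\nu)=x_2(\nu)$. Hence $x_1,\dots,x_k$ form a quasiline. ∎

*Proof of Theorems 1 and 2.* For each $r$, Theorem 3 and Lemma 7 give a finite set $P_r\subseteq\mathbb Z^d$ that satisfies part 1 of Theorem 2 for $r$ colours and also satisfies part 2. Both properties are invariant under translation.

Let $K$ be the ratio of the largest to the smallest distance between distinct points of $F$. Translate $P_1,P_2,\dots$ successively into $\mathbb N^d$ so that, for $r\ge2$ and $P_{<r}=P_1\cup\dots\cup P_{r-1}$,
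$$\operatorname{dist}(P_r,P_{<r})>K\max(\operatorname{diam}P_r,\ \operatorname{diam}P_{<r}).$$
Then $X=\bigcup_r P_r$ satisfies part 1 for every number of colours.

Consider a similar copy of $F$ in $X$, and let $P_r$ be the last piece that it meets. Suppose that it also meets $P_{<r}$. Since $k\ge3$, two of its points lie together in $P_r$ or together in $P_{<r}$. It then has two nonzero distances with ratio greater than $K$, which is impossible. So every similar copy of $F$ in $X$ lies in a single piece.

Given a finite $Y\subseteq X$, choose in each $Y\cap P_r$ a subset of size at least $\mu|Y\cap P_r|$ with no similar copy of $F$. The union of these subsets proves part 2 of Theorem 2. Theorem 1 is the case $d=1$, $F=[k]$. ∎
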